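\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\bbar}{\overline}
\newcommand{\cjd}{\rangle}
\newcommand{\cjg}{\langle}
\newcommand{\demi}{\tfrac{1}{2}}
\newcommand{\push}{{\pi_0}_*}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ran}{Ran}

\title[Resonances via the Green function]{Classical and quantum resonances for hyperbolic surfaces via the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

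\begin{document}

\begin{abstract}
Guillarmou, Hilgert and Weich identified the first band Ruelle resonant states of a compact or convex co-compact hyperbolic surface with resonant states of the Laplacian or, at negative integers, with holomorphic differentials. We give a short proof of their theorem. It expands the resolvent of the Laplacian in fiber integrals of the resolvent of the geodesic flow and takes residues. Neither scattering theory nor the surjectivity of the Poisson transform is used.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of the Laplacian on a hyperbolic surface can be read off from the closed geodesics through the Selberg zeta function. This goes back to Selberg \cite{Se} for compact surfaces and to Patterson-Perry \cite{PaPe} for convex co-compact ones. Behind it lies a correspondence between eigenfunctions of the Laplacian and eigendistributions of the geodesic flow. This was established by Dyatlov-Faure-Guillarmou \cite{DFG} for compact manifolds, away from an exceptional set of parameters, and by Guillarmou-Hilgert-Weich \cite{GHW} for compact and convex co-compact surfaces, exceptional parameters included. The purpose of this article is to give a simpler proof of the two main theorems of \cite{GHW}.

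Let $M=\Gamma\backslash\hh^2$ be a smooth oriented hyperbolic surface, compact or convex co-compact. On its unit tangent bundle $SM$, let $X$ be the generator of the geodesic flow $\varphi_r$ and $U_-$ the generator of the unstable horocycle flow. The resolvent
\begin{equation}\label{defR}
\mc{R}(\la)f:=(X+\la)^{-1}f=\int_0^\infty e^{-\la r}f\circ\varphi_{-r}\,dr,\qquad {\rm Re}(\la)>0,
\end{equation}
continues meromorphically to $\cc$ as an operator $C_c^\infty(SM)\to\mc{D}'(SM)$ \cite{BuLi,FaSj,DyGu}. Its poles are the \emph{Ruelle resonances}. Its residue $\Pi^X_{\la_0}$ at $\la_0$ has finite rank, and we call
\[
\mc{V}(\la_0):=\Ran(\Pi^X_{\la_0})\cap\ker U_-
\]
the \emph{first band} at $\la_0$. Let $\Delta\geq0$ be the Laplacian on $M$. The resolvent $R_\Delta(s):=(\Delta-s(1-s))^{-1}$ continues meromorphically from ${\rm Re}(s)>1/2$ to $\cc$ \cite{MaMe,GuZw}. Its poles are the \emph{quantum resonances}, and $\Pi^\Delta_{s_0}$ denotes its residue at $s_0$, acting on $C_c^\infty(M)$.

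We write $\pi_0:SM\to M$ for the projection and $\push$ for integration along its fibers. More generally, ${\pi_n}_*u$ is the $n$-th Fourier coefficient of $u$ in the fibers, viewed as a section of $\mc{K}^n$. Here $\mc{K}$ is the canonical bundle, and $\mc{K}^{-n}$ stands for $\bbar{\mc{K}}{}^{\,n}$ when $n\in\nn=\{1,2,\dots\}$.

\begin{theo}[\cite{GHW}]\label{compact}
Assume that $M$ is compact.\\
1) For $\la_0\in\cc\setminus(\{-\demi\}\cup-\nn)$, the map
\[
\push:\mc{V}(\la_0)\to\Ran(\Pi^\Delta_{\la_0+1})=\ker(\Delta+\la_0(1+\la_0))
\]
is an isomorphism.\\
2) The map $\push:\mc{V}(-\demi)\to\ker(\Delta-\frac14)$ is onto, and its kernel has dimension $\dim\ker(\Delta-\frac14)$. The Ruelle resonance $-\demi$ has multiplicity $2\dim\ker(\Delta-\frac14)$.\\
3) For $n\in\nn$, the map
\[
{\pi_n}_*\oplus{\pi_{-n}}_*:\mc{V}(-n)\to H_n(M)\oplus H_{-n}(M)
\]
is an isomorphism, where $H_n(M)$ consists of the holomorphic sections of $\mc{K}^n$ and $H_{-n}(M)$ of their conjugates. The dimension is $(2n-1)|\chi(M)|$ if $n>1$ and $|\chi(M)|+2$ if $n=1$.
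\end{theo}

Let $\Lambda_\Gamma\subset\bbar{\rr}=\rr\cup\{\infty\}$ be the limit set of $\Gamma\subset{\rm PSL}_2(\rr)$. Then
\[
M_2:=\Gamma\backslash(\bbar{\cc}\setminus\Lambda_\Gamma)
\]
is a compact Riemann surface with $\chi(M_2)=2\chi(M)$, and $z\mapsto\bar z$ induces an involution $\mc{I}$ on it. If $M$ is compact, $M_2$ is the disjoint union of $M$ and its mirror image. If $M$ is convex co-compact, $M_2$ is the connected double of the compactification $\bbar{M}$. In that case $H_n(M)$ denotes the real vector space of restrictions to $\bbar{M}$ of the sections $f\in H^0(M_2;\mc{K}^n)$ with $\mc{I}^*f=\bar f$.

\begin{theo}[\cite{GHW}]\label{ccc}
Assume that $M$ is convex co-compact.\\
1) For $\la_0\in\cc\setminus-\nn$, the map $\push:\mc{V}(\la_0)\to\Ran(\Pi^\Delta_{\la_0+1})$ is an isomorphism. Both spaces are zero if $\la_0\in-\demi-\nn$.\\
2) If $\Gamma$ is not cyclic and $n\in\nn$, then $i^{n+1}{\pi_n}_*$ is an isomorphism of real vector spaces from the real-valued elements of $\mc{V}(-n)$ onto $H_n(M)$. The dimension is $(2n-1)|\chi(M)|$ if $n>1$ and $|\chi(M)|+1$ if $n=1$.
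\end{theo}

Part 2) is stated in the precise form of \cite[Section 4]{GHW}, with real-valued states and the factor $i^{n+1}$. We also recover the description of the Jordan blocks given there; see Theorems \ref{regular} and \ref{integers} and Section \ref{conclusion}.

The proof in \cite{GHW} follows \cite{DFG}. It passes from both sides to distributions on the circle, using the bijectivity of the Poisson-Helgason transform and an induction along Jordan chains. In the convex co-compact case it also has to characterize generalized quantum resonant states by their expansions at infinity, which takes the scattering operator and its functional equations. The extensions \cite{Ha,GHW2} likewise rest on Poisson transforms. For compact surfaces there is another route, through the decomposition of $L^2(SM)$ into irreducible representations; see Flaminio-Forni \cite{FlFo} and Faure \cite{Fa}.

We need none of these tools. Our one deep input is the theorem of Dyatlov-Guillarmou \cite{DyGu} on $\mc{R}(\la)$, which is also the starting point of \cite{GHW}. Even the continuation of $R_\Delta$ comes out of the argument.

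Let us outline the proof. Expanding the Green function of $\hh^2$ in exponentials of the distance gives
\[
R_\Delta(\la+1)=\sum_{k\geq0}a_k(\la)\,\push\mc{R}(\la+2k)\pi_0^*,\qquad a_0(\la)=\frac{\Gamma(\la+1)}{4\sqrt\pi\,\Gamma(\la+\frac32)}.
\]
The Casimir operator separates the first band from all other contributions to the poles of the right-hand side. For $\la_0\notin-\nn$ this leaves
\begin{equation}\label{residue}
\Pi^\Delta_{\la_0+1}=\push\circ a_0(-X)\circ\Pi^1_{\la_0}\pi_0^*,
\end{equation}
where $\Pi^1_{\la_0}$ is the first band component of $\Pi^X_{\la_0}$. Suppose that $\la_0\notin-\demi-\demi\nn_0$. Then $\push$ is injective on $\mc{V}(\la_0)$, by a recursion for Fourier modes. The same recursion, transposed, shows that $\Pi^1_{\la_0}\pi_0^*$ maps onto $\mc{V}(\la_0)$. The middle factor is invertible, so the correspondence follows, for compact and non-compact $M$ at once. The points of $-\demi-\nn_0$ need one further Taylor expansion. At $-n$, a Cauchy integral and Stokes' formula give $\mc{V}(-n)\simeq H^0(M_2;\mc{K}^n)$, again in both cases at once.

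Several ingredients come from earlier work. The expansion of the Green function is the usual link between $R_\Delta$ and Poincar\'e series (see \cite{GuMa}). Guillarmou-Monard \cite{GuMo} expressed an operator of the type $\push\mc{R}(\la)\pi_0^*$ in terms of $\Delta$. For compact $M$, \eqref{residue} is a form of the pairing formula of \cite{DFG,GHW2}. The boundary distributions are those of \cite{DFG}; invariant distributions and hyperfunctions on limit sets were studied in \cite{BuOl,Lo}. The Fourier recursion, the Cauchy integral for ${\pi_n}_*u$ and the fixed point argument in Lemma \ref{moments} are taken from \cite{GHW} and reproved here. Our exclusion of Jordan blocks at $-n$ adapts Bers' potential argument for Eichler cohomology \cite{Be}.

\section{Geodesic flow on hyperbolic surfaces}

\subsection{Vector fields and Casimir operator}
We use the upper half-plane model, with coordinate $z=x+iy$, and identify $G={\rm PSL}_2(\rr)$ with $S\hh^2$ by $g\mapsto(g(i),ig'(i))$. Then $SM=\Gamma\backslash G$ carries the left invariant vector fields
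\[
X=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\quad
U_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
U_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
They preserve the Liouville measure and satisfy $[X,U_\pm]=\pm U_\pm$ and $[U_+,U_-]=2X$. Put $X_\perp=\demi(U_++U_-)$ and $V=\demi(U_+-U_-)$. If a unit vector $v$ is written as $dz(v)=ye^{i\theta}$, then $V=\pl_\theta$. For $n\in\nn_0$, our normalization is
\[
{\pi_n}_*u=\Big(\int_0^{2\pi}u\,e^{-in\theta}d\theta\Big)\frac{dz^n}{y^n},\qquad {\pi_{-n}}_*u=\bbar{{\pi_n}_*\bar u}.
\]
The Casimir operator
\begin{equation}\label{casimir}
\mc{C}:=X^2+X_\perp^2-V^2=X^2-X+U_+U_-
\end{equation}
commutes with $X$ and $U_\pm$, and
\begin{equation}\label{intertwine}
\mc{C}\pi_0^*=-\pi_0^*\Delta,\qquad \push\mc{C}=-\Delta\push .
\end{equation}
We set $\kappa(\la):=\la(\la+1)$. Thus $\mc{C}u=\kappa(\la)u$ if $U_-u=(X+\la)u=0$, and $R_\Delta(\la+1)=(\Delta+\kappa(\la))^{-1}$.

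\subsection{Fourier modes}
Any $u\in\mc{D}'(SM)$ is a sum $\sum_{k\in\zz}u_k$ with $Vu_k=iku_k$, and $u_k=0$ if and only if ${\pi_k}_*u=0$. The operators $\eta_\pm=\demi(X\pm iX_\perp)$ of \cite{GuKa} satisfy $[V,\eta_\pm]=\pm i\eta_\pm$, so they shift $k$ by $\pm1$.

\begin{lemm}\label{fourier}
Let $u\in\mc{D}'(SM)$ satisfy $U_-u=(X+\la)u=0$ and $u_0=0$. If $\la=-n\in-\nn$, assume also that $u_n=u_{-n}=0$. Then $u=0$. The same holds for solutions of $U_+u=(-X+\la)u=0$.
\end{lemm}
\begin{proof}
Since $X\pm iU_-=2\eta_\pm\mp iV$, we have $2\eta_\pm u=(-\la\pm iV)u$. The component of order $\pm k$ of this equation is
\[
2\eta_\pm u_{\pm(k-1)}=-(\la+k)u_{\pm k},
\]
so $u_{\pm k}=0$ by induction on $k\geq0$. The flip $v\mapsto-v$ sends $X$ to $-X$ and $U_+$ to $-U_-$, and it multiplies $u_k$ by $(-1)^k$. This gives the last statement.
\end{proof}

\subsection{Boundary distributions}\label{boundary}
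The following description is only needed in Section \ref{exceptional}. The geodesic through $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has backward endpoint $t=b/d\in\bbar{\rr}$. With $z=g(i)$, the pair $(z,t)$ identifies $S\hh^2$ with $\hh^2\times\bbar{\rr}$. Direct computation gives
\begin{equation}\label{coordinates}
P(z,t):=\frac{y}{|t-z|^2}=d^2,\qquad e^{i\theta}=-i\,\frac{t-z}{t-\bar z},\qquad \Big|\frac{\pl\theta}{\pl t}\Big|=2P .
\end{equation}
The fields $X$ and $U_-$ span the tangent spaces of the leaves $t={\rm const}$. The smooth positive function $\Phi:=b^2+d^2=(1+t^2)P$ satisfies $U_-\Phi=0$ and $X\Phi=-\Phi$. So $u\in\mc{D}'(S\hh^2)$ solves $U_-u=(X+\la)u=0$ if and only if $\Phi^{-\la}u$ depends on $t$ alone.

Put $s=\la+1$, and let $\mc{T}_s:=(1+t^2)^{-s}C^\infty(\bbar{\rr})$ be the space of smooth densities $\phi(t)|dt|^s$ on the circle $\bbar{\rr}$. The solutions are then the distributions $u=P^\la\omega$ with $\omega$ in the dual space $\mc{T}_s'$, in the sense that
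\begin{equation}\label{fiber}
\int_{S_z\hh^2}u\,\psi\,d\theta=2\cjg\omega,P(z,\cdot)^s\psi(z,\cdot)\cjd,\qquad \psi\in C^\infty(S\hh^2).
\end{equation}
Since $P(\gamma z,\gamma t)\gamma'(t)=P(z,t)$ for $\gamma\in G$, the distribution $u$ descends to $SM$ if and only if $\omega$ is \emph{invariant}, that is,
\begin{equation}\label{invariant}
\cjg\omega,\phi\cjd=\cjg\omega,(\gamma')^s\,\phi\circ\gamma\cjd,\qquad\gamma\in\Gamma,\ \phi\in\mc{T}_s.
\end{equation}
We denote by $\Lambda_+\subset SM$ the image of $\{t\in\Lambda_\Gamma\}$. It consists of the vectors whose backward orbit stays in a compact set.

\section{Ruelle resonances and quantum resonances}

\subsection{Ruelle resonances and the first band}
Let $E_u^*\subset T^*(SM)$ be the annihilator of $X$ and $U_-$. We quote \cite[Theorems 1 and 2]{DyGu}. These cover the compact case. In the convex co-compact case they apply over every large strictly convex compact subset of $M$, and hence on $SM$ by exhaustion.

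\begin{theo}[Dyatlov-Guillarmou]\label{dygu}
The family $\mc{R}(\la):C_c^\infty(SM)\to\mc{D}'(SM)$ continues meromorphically to $\cc$. For each $\la_0$, the residue $\Pi^X_{\la_0}$ has finite rank, and there is $J\geq1$ such that the polar part at $\la_0$ is
\begin{equation}\label{polar}
\sum_{j=0}^{J-1}\frac{(-X-\la_0)^j\,\Pi^X_{\la_0}}{(\la-\la_0)^{j+1}}
\end{equation}
and the range of $\Pi^X_{\la_0}$ is
\[
\{u\in\mc{D}'(SM);\ {\rm supp}(u)\subset\Lambda_+,\ {\rm WF}(u)\subset E_u^*,\ (X+\la_0)^Ju=0\}.
\]
\end{theo}

The conditions on the support and the wave-front set play no role before Section \ref{exceptional}.

Note that $\Pi^X_\mu=0$ if ${\rm Re}(\mu)>0$. By \eqref{defR}, $\mc{R}(\la)$ commutes with $X$ and $\mc{C}$, and hence so does $\Pi^X_\mu$. From $U_\pm(f\circ\varphi_{-r})=e^{\pm r}(U_\pm f)\circ\varphi_{-r}$ we get $U_-\mc{R}(\la)=\mc{R}(\la+1)U_-$ and $\mc{R}(\la)U_+=U_+\mc{R}(\la+1)$. Taking residues,
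\begin{equation}\label{shift}
U_-\Pi^X_\mu=\Pi^X_{\mu+1}U_-,\qquad \Pi^X_\mu U_+=U_+\Pi^X_{\mu+1}.
\end{equation}
The operator $N:=X+\la_0$ is nilpotent on $\mc{V}(\la_0)$, and \eqref{casimir} gives
\begin{equation}\label{CN}
\mc{C}-\kappa(\la_0)=N(N-2\la_0-1)\quad\text{on }\mc{V}(\la_0).
\end{equation}

\begin{lemm}\label{separation}
Let $\la_0\neq-1$ and $m\in\nn_0$. The generalized eigenspace of $\mc{C}$ in $\Ran(\Pi^X_{\la_0+m})$ for the eigenvalue $\kappa(\la_0)$ is $\mc{V}(\la_0)$ if $m=0$, and zero if $m\geq1$.
\end{lemm}
\begin{proof}
By \eqref{CN}, the only eigenvalue of $\mc{C}$ on $\mc{V}(\mu)$ is $\kappa(\mu)$. This gives one inclusion for $m=0$.

Now let $u\neq0$ lie in the generalized eigenspace. By \eqref{shift}, $U_-^\ell u\in\Ran(\Pi^X_{\la_0+m+\ell})$, so there is a largest $\ell$ with $U_-^\ell u\neq0$. Put $\mu=\la_0+m+\ell$. Then $U_-^\ell u\in\mc{V}(\mu)$, so ${\rm Re}(\mu)\leq0$ and
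\[
0=\kappa(\mu)-\kappa(\la_0)=(m+\ell)(2\mu+1-m-\ell).
\]
If $m+\ell\geq1$, this forces $\mu=0$ and $m+\ell=1$, that is, $\la_0=-1$. Hence $m=\ell=0$.
\end{proof}

Fix $\la_0\notin-\nn$ for the rest of this section. The space $\bigoplus_{m\geq0}\Ran(\Pi^X_{\la_0+m})$ is finite dimensional. Choose a polynomial $p$ such that $p-1$ vanishes to high order at $\kappa(\la_0)$, and $p$ vanishes to high order at the other eigenvalues of $\mc{C}$ on this space. By Lemma \ref{separation},
\begin{equation}\label{Pi1}
\Pi^1_{\la_0}:=p(\mc{C})\Pi^X_{\la_0}\ \text{ has range }\mc{V}(\la_0),\qquad p(\mc{C})\Pi^X_{\la_0+m}=0\ \text{ for }m\geq1.
\end{equation}
The operator $\Pi^1_{\la_0}$ does not depend on $p$, and it commutes with $X$ and $\mc{C}$. By \eqref{shift} and \eqref{Pi1}, $\Pi^1_{\la_0}U_+=0$. We set
\[
T:=\Pi^1_{\la_0}\pi_0^*:C_c^\infty(M)\to\mc{V}(\la_0).
\]

\begin{lemm}\label{minimal}
Let $W\subset\mc{V}(\la_0)$ be a subspace with $NW\subset W$.\\
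1) If $W\subset\ker\push$, then $W=0$.\\
2) If $W\supset\Ran(T)$, then $W=\mc{V}(\la_0)$.\\
3) If $\la_0\neq-\demi$, then $\push$ is injective on $\mc{V}(\la_0)$ and $T$ is onto.
\end{lemm}
\begin{proof}
1) If $W\neq0$, it contains a nonzero element of $\ker N$. This contradicts Lemma \ref{fourier}.

2) Suppose that $W\neq\mc{V}(\la_0)$. As $N$ is nilpotent on the quotient, there is a linear form $L\neq0$ on $\mc{V}(\la_0)$ that vanishes on $W$ and on $N\mc{V}(\la_0)$. Then $w:=L\circ\Pi^1_{\la_0}$ is a nonzero distribution on $SM$. It annihilates all test functions of the form $(X+\la_0)f$, $U_+f$ or $\pi_0^*f$. This means that
\[
(-X+\la_0)w=0,\qquad U_+w=0,\qquad \push w=0,
\]
which again contradicts Lemma \ref{fourier}.

3) By \eqref{intertwine}, the spaces $\ker\push\cap\mc{V}(\la_0)$ and $\Ran(T)$ are invariant under $\mc{C}$. If $2\la_0+1\neq0$, then \eqref{CN} can be solved for the nilpotent operator $N$ as a polynomial in $\mc{C}$. So both spaces are invariant under $N$, and 1) and 2) apply.
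\end{proof}

\subsection{The resolvent of the Laplacian}
Put $b_{-1}=0$ and, for $k\geq0$,
\[
b_k(\la):=\frac{\Gamma(k+\frac12)\,\Gamma(\la+k+1)}{k!\;\Gamma(\la+k+\frac32)},\qquad a_k(\la):=\frac{b_k(\la)-b_{k-1}(\la)}{4\pi}.
\]
These functions are holomorphic on $\cc\setminus-\nn$. By Stirling's formula they are $\mc{O}(1/k)$ as $k\to\infty$, locally uniformly in $\la\in\cc$. The zeros of $a_0$ are the points of $-\demi-\nn$, and $a_0(-\demi)=\frac14$.

\begin{lemm}\label{series}
As meromorphic families of operators $C_c^\infty(M)\to\mc{D}'(M)$ on $\cc$,
\begin{equation}\label{identity}
R_\Delta(\la+1)=\sum_{k\geq0}a_k(\la)\,\push\mc{R}(\la+2k)\pi_0^*.
\end{equation}
Near any given point, the sum over all sufficiently large $k$ is holomorphic.
\end{lemm}
\begin{proof}
Let ${\rm Re}(\la)>0$. The kernel of $(\Delta_{\hh^2}+\kappa(\la))^{-1}$ at distance $r$ is given by a Legendre function \cite[Chapter 4]{Bo}, with the classical expansion \cite[\S3.2]{Er}
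\[
G_\la(r)=\frac{1}{2\pi}Q_\la(\cosh r)=\frac1{2\pi}\sum_{k\geq0}b_k(\la)e^{-(\la+1+2k)r}.
\]
Hence $G_\la(r)\sinh r=\sum_ka_k(\la)e^{-(\la+2k)r}$. For $f\in C_c^\infty(M)$, we obtain $R_\Delta(\la+1)f$ by integrating this kernel against the lift of $f$ to $\hh^2$. In polar coordinates,
\[
R_\Delta(\la+1)f=\int_0^\infty G_\la(r)\sinh r\;\push\big((\pi_0^*f)\circ\varphi_{-r}\big)\,dr .
\]
As $a_k=\mc{O}(1/k)$, we may integrate term by term, which gives \eqref{identity} for ${\rm Re}(\la)>0$.

For $\la$ in a compact subset of $\cc$ and $k$ large, \eqref{defR} shows that the $k$-th term applied to $f$ is $\mc{O}(k^{-2})$ in $L^\infty(M)$. So the tail is holomorphic. The finitely many other terms are meromorphic by Theorem \ref{dygu}.
\end{proof}

\begin{prop}\label{polarparts}
At $\la_0\notin-\nn$, the family $R_\Delta(\la+1)$ has the same polar part as
\[
a_0(\la)\sum_{j\geq0}\frac{\push(-N)^jT}{(\la-\la_0)^{j+1}}.
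\]
In particular \eqref{residue} holds, with $a_0(-X):=\sum_j\frac{1}{j!}a_0^{(j)}(\la_0)(-N)^j$.
\end{prop}
\begin{proof}
Apply $p(-\Delta)$ to \eqref{identity}. On the right, $p(-\Delta)\push=\push p(\mc{C})$. By \eqref{polar} and \eqref{Pi1}, the terms with $k\geq1$ become holomorphic at $\la_0$, and the term $k=0$ has the stated polar part.

On the left, $(\Delta+\kappa(\la))R_\Delta(\la+1)={\rm Id}$. So $p(-\Delta)R_\Delta(\la+1)$ differs from $p(\kappa(\la))R_\Delta(\la+1)$ by a polynomial in $\la$. We can choose $p$ such that $p(\kappa(\la))-1$ vanishes at $\la_0$ to at least the order of the pole. The polar part on the left is then that of $R_\Delta(\la+1)$.
\end{proof}

\subsection{The correspondence}

\begin{theo}\label{regular}
Let $M$ be compact or convex co-compact.\\
1) For $\la_0\notin-\demi-\demi\nn_0$, the map $\push:\mc{V}(\la_0)\to\Ran(\Pi^\Delta_{\la_0+1})$ is an isomorphism. For each $j\geq1$, it takes the kernel of $(X+\la_0)^j$ in the first space onto the kernel of $(\Delta+\kappa(\la_0))^j$ in the second.\\
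2) For $\la_0=-\demi$, we have $N^2=0$ on $\mc{V}(-\demi)$, and
\[
\push:N\mc{V}(-\demi)\to\ker_{L^2}(\Delta-\tfrac14)
\]
is an isomorphism.
\end{theo}
\begin{proof}
\textbf{Case $\la_0\notin-\demi-\demi\nn_0$.} We have $\Pi^\Delta_{\la_0+1}=\push a_0(-X)T$. By Lemma \ref{minimal}, $T$ maps onto $\mc{V}(\la_0)$ and $\push$ is injective on this space. The operator $a_0(-X)$ is invertible on it, because $a_0(\la_0)\neq0$. This proves the first claim. The second follows from the identity
\[
(\Delta+\kappa(\la_0))\push=\push N(2\la_0+1-N)\quad\text{on }\mc{V}(\la_0),
\]
in which the last factor is invertible.

\textbf{Case $\la_0=-\demi$.} Write $\mc{V}=\mc{V}(-\demi)$ and $\la=-\demi+\mu$. Let $\mu\to0$ along the ray $\arg\mu=\pi/4$. By the spectral theorem,
\[
\mu^2R_\Delta(\la+1)=\mu^2(\Delta-\tfrac14+\mu^2)^{-1}
\]
converges strongly to the orthogonal projector $\Pi_{1/4}$ onto $\ker_{L^2}(\Delta-\frac14)$. So the pole has order at most two. Since $a_0(-\demi)=\frac14$, Proposition \ref{polarparts} gives
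\[
\push N^jT=0\ \text{ for }j\geq2,\qquad \Pi_{1/4}=-\tfrac14\push NT\ \text{ on }C_c^\infty(M).
\]
By part 2) of Lemma \ref{minimal}, $\mc{V}=\sum_{j\geq0}N^j\Ran(T)$. Thus $N^2\mc{V}\subset\ker\push$, and $N^2\mc{V}=0$ by part 1) of that lemma. It follows that $N\mc{V}=N\Ran(T)$, so $\push N\mc{V}=\Pi_{1/4}(C_c^\infty(M))$. This space is finite dimensional and dense in $\ker_{L^2}(\Delta-\frac14)$, hence equal to it. Finally, $\push$ is injective on $N\mc{V}\subset\ker N$ by Lemma \ref{fourier}.
\end{proof}

\section{Ruelle resonances at the exceptional points}\label{exceptional}

Let $\mc{V}^1(\la):=\mc{V}(\la)\cap\ker(X+\la)$. By elliptic regularity, the equations $U_-u=(X+\la)u=0$ imply ${\rm WF}(u)\subset E_u^*$. So Theorem \ref{dygu} and Section \ref{boundary} identify $\mc{V}^1(\la)$ with the space of invariant $\omega\in\mc{T}'_{\la+1}$ supported in $\Lambda_\Gamma$. Such an $\omega$ can be paired with any density that is smooth near $\Lambda_\Gamma$.

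If $\Gamma$ is trivial, all these spaces are zero. Otherwise we conjugate $\Gamma$ so that $\infty\in\Lambda_\Gamma$. Then $M_2=\Gamma\backslash(\cc\setminus\Lambda_\Gamma)$, and we put $\Omega_\Gamma:=\rr\setminus\Lambda_\Gamma$.

\subsection{Negative half-integers}

\begin{lemm}\label{half}
1) For $k\in\nn$, we have $\mc{V}(-\demi-k)=0$.\\
2) If $M$ is convex co-compact, $u\in\mc{V}^1(-\demi)$ and $\push u\in L^2(M)$, then $u=0$.
\end{lemm}
\begin{proof}
Let $k\in\nn_0$, $u\in\mc{V}^1(-\demi-k)$ and $h:=\push u$, so that $\Delta h=(\frac14-k^2)h$. By Lemma \ref{fourier} and the nilpotency of $N$, it suffices to show that $h=0$. For compact $M$ and $k\geq1$ this follows from $\Delta\geq0$. So let $M$ be convex co-compact, and put $s=\demi-k$. By \eqref{fiber}, the lift of $h$ is
\[
h(z)=2y^s\cjg\omega,((x-t)^2+y^2)^{-s}\cjd .
\]
The pairing is real analytic on $\cc\setminus\Lambda_\Gamma$. Near $\Omega_\Gamma$ it expands as
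\[
h(z)=2y^s\sum_{j\geq0}\binom{-s}{j}f_j(x)\,y^{2j},\qquad f_j(x):=\cjg\omega,|x-t|^{-2s-2j}\cjd,
\]
and differentiation gives
\begin{equation}\label{fj}
f_j''=(2j+1-2k)(2j+2-2k)f_{j+1}.
\end{equation}

\textbf{Case $k=0$.} A small half-disc centered at a point of $\Omega_\Gamma$ embeds in $M$. The function $|h|^2y^{-2}$ is integrable on it only if $f_0=0$ on its diameter. By \eqref{fj}, all $f_j$ then vanish there, so $h=0$ by analyticity.

\textbf{Case $k\geq1$.} By \eqref{fj}, $f_0^{(2k)}=0$. So $f_0$ is a polynomial on each component $I$ of $\Omega_\Gamma$. Since $\Gamma\backslash\Omega_\Gamma$ is compact, $I$ is preserved by a hyperbolic element $\gamma\in\Gamma$, which fixes a finite endpoint $x_0$ of $I$. Invariance of $\omega$ gives $\gamma'(x)^sf_0(\gamma x)=f_0(x)$. If the polynomial were nonzero, with a zero of order $m\geq0$ at $x_0$, we would get $\gamma'(x_0)^{s+m}=1$. This is impossible, since $\gamma'(x_0)\neq1$ and $s\notin\zz$.

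Hence $f_0=0$, and \eqref{fj} gives $f_j=0$ for $j<k$. So $h=\mc{O}(y^{k+1/2})$ near each point of $\Omega_\Gamma$, and $h$ extends continuously by zero to $\pl\bbar{M}$. As $\frac14-k^2<0$, the maximum principle gives $h=0$.
\end{proof}

\subsection{Negative integers}
Let $n\in\nn$, and assume that $\Gamma$ is not cyclic. The surface $M$ may be compact or not. The space $\mc{T}_{1-n}$ contains the space $\mc{P}$ of polynomials in $t$ of degree at most $2n-2$. To $u\in\mc{V}^1(-n)$, with boundary distribution $\omega$, we associate the holomorphic function
\[
F(z):=\cjg\omega,(t-z)^{-1}\cjd,\qquad z\in\cc\setminus\Lambda_\Gamma.
\]
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ we have $\gamma t-\gamma z=\frac{t-z}{(ct+d)(cz+d)}$. So \eqref{invariant} gives
\begin{equation}\label{cocycle}
\gamma'(z)^nF(\gamma z)=\Big\cjg\omega,\Big(\frac{ct+d}{cz+d}\Big)^{2n-1}\frac1{t-z}\Big\cjd .
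\end{equation}

\begin{lemm}\label{moments}
The distribution $\omega$ vanishes on $\mc{P}$.
\end{lemm}
\begin{proof}
The functions $(t-z)^{2n-2}$ span $\mc{P}$, so we must show that the polynomial $q(z):=\cjg\omega,(t-z)^{2n-2}\cjd$ is zero.

\textbf{Case $n\geq2$.} By \eqref{invariant}, $q(\gamma z)=\gamma'(z)^{n-1}q(z)$. Thus $q$ vanishes at the finite fixed points of all $\gamma\neq{\rm Id}$ in $\Gamma$. There are infinitely many such points, so $q=0$.

\textbf{Case $n=1$.} Now $q$ is a constant, and \eqref{cocycle} reads
\[
\gamma'\,F\circ\gamma=F-q\,\pl_z\log|\gamma'|.
\]
Choose a smooth conformal metric $e^{2\alpha}|dz|^2$ on $M_2$, so that $\alpha\circ\gamma=\alpha-\log|\gamma'|$. Then $(F-q\,\pl_z\alpha)dz$ is a $1$-form on $M_2$. Its differential is $iq/2$ times the curvature form of the metric. The formulas of Stokes and Gauss-Bonnet give $q\,\chi(M_2)=0$, and $\chi(M_2)<0$ because $\Gamma$ is not cyclic.
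\end{proof}

\begin{theo}\label{integers}
Let $\Gamma$ be non-cyclic and $n\in\nn$.\\
1) The map $u\mapsto F\,dz^n$ is an isomorphism $\mc{V}^1(-n)\to H^0(M_2;\mc{K}^n)$. It takes $\bar u$ to $F^*dz^n$, where $F^*(z):=\bbar{F(\bar z)}$. On $\hh^2$,
\begin{equation}\label{pin}
\push u=0,\qquad {\pi_n}_*u=4^ni^{-n-1}F(z)\,dz^n,\qquad {\pi_{-n}}_*u=4^ni^{n+1}F(\bar z)\,d\bar z^n.
\end{equation}
2) There are no Jordan blocks: $\mc{V}(-n)=\mc{V}^1(-n)$.
\end{theo}
\begin{proof}
\textbf{Injectivity.} The test function in \eqref{cocycle} equals $(t-z)^{-1}$ modulo $\mc{P}$. By Lemma \ref{moments}, $F\,dz^n$ is therefore $\Gamma$-invariant. The claim about $\bar u$ is clear from the definition of $F$. Next, $\push u=0$ because $P(z,\cdot)^{1-n}\in\mc{P}$. By \eqref{coordinates} and \eqref{fiber},
\[
{\pi_n}_*u=2i^ny^{1-2n}\Big\cjg\omega,\frac{(t-\bar z)^{2n-1}}{t-z}\Big\cjd dz^n=2i^ny^{1-2n}(z-\bar z)^{2n-1}F(z)\,dz^n,
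\]
where we have again reduced modulo $\mc{P}$. This is the second formula of \eqref{pin}, and the third follows by conjugation. If $F=0$, then $u=0$ by \eqref{pin} and Lemma \ref{fourier}.

\textbf{Surjectivity.} Let $F\,dz^n\in H^0(M_2;\mc{K}^n)$. The function $|y|^n|F|$ is continuous on $M_2$, hence bounded. The same bound holds in the chart $-1/z$ at infinity. We define $\omega$ as the jump of $F$ across $\bbar{\rr}$, by the standard formula (compare \cite[Theorem 3.1.11]{Ho})
\[
\cjg\omega,\phi\cjd:=\frac1\pi\int_\cc F\,\pl_{\bar z}\til\phi\;dx\,dy,\qquad\phi\in\mc{T}_{1-n}.
\]
Here $\til\phi\,dz^{1-n}$ is any smooth $(1-n)$-differential on $\bbar{\cc}$ that extends $\phi\,dt^{1-n}$ and whose $\bbar\pl$ vanishes to order $n$ on $\bbar{\rr}$. Such extensions are obtained locally from $\sum_{j\leq n}\phi^{(j)}(x)(iy)^j/j!$, which also shows that $\omega\in\mc{T}'_{1-n}$. Two extensions differ by $\mc{O}(|y|^{n+1})$, so they give the same value by Stokes' formula.

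The integrand is an intrinsically defined $2$-form, so $\omega$ is invariant. If $\phi$ is supported in $\Omega_\Gamma$, we can choose $\til\phi$ supported away from $\Lambda_\Gamma$, and the integral vanishes. Thus $\omega$ is supported in $\Lambda_\Gamma$ and defines an element of $\mc{V}^1(-n)$.

Finally, for $z_0\notin\rr$ and $\phi=(t-z_0)^{-1}$, take $\til\phi=(1-\beta)/(z-z_0)$, where $\beta\in C_c^\infty(\cc\setminus\rr)$ equals $1$ near $z_0$. The Cauchy-Pompeiu formula gives $\cjg\omega,\phi\cjd=F(z_0)$.

\textbf{Jordan blocks.} Let $w\in\mc{V}(-n)$ be such that $u:=(X-n)w\in\mc{V}^1(-n)$. We must show that $u=0$. Let $\omega$ and $F$ be associated to $u$. On $S\hh^2$, the distribution $w+u\log\Phi$ is killed by $U_-$ and by $X-n$. So it corresponds to some $\omega'\in\mc{T}'_{1-n}$, supported in $\Lambda_\Gamma$ but not necessarily invariant. Define a smooth function on $\cc\setminus\Lambda_\Gamma$ by
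\[
E(z):=\cjg\omega',(t-z)^{2n-2}\cjd+\Big\cjg\omega,(t-z)^{2n-2}\log\frac{|t-z|^2}{1+t^2}\Big\cjd .
\]
For $z\in\hh^2$, the logarithm is $\log y-\log\Phi$, and the term $\log y$ contributes nothing by Lemma \ref{moments}. Since $P^{1-n}dz(v)^{n-1}=(-i)^{n-1}(t-z)^{2n-2}$, formula \eqref{fiber} gives
\begin{align*}
\int_{S_z\hh^2}w\;dz(v)^{n-1}d\theta&=2(-i)^{n-1}E(z),\\
\int_{S_z\hh^2}w\;d\bar z(v)^{n-1}d\theta&=2\,i^{n-1}E(\bar z).
\end{align*}
As $w$ is $\Gamma$-invariant, we get $E(\gamma z)=\gamma'(z)^{n-1}E(z)$ in both half-planes, and on $\Omega_\Gamma$ by continuity. So $EF^*dz$ is a smooth $1$-form on $M_2$. Reducing modulo $\mc{P}$ once more,
\[
\pl_{\bar z}E=-\Big\cjg\omega,\frac{(t-z)^{2n-2}}{t-\bar z}\Big\cjd=-(\bar z-z)^{2n-2}F(\bar z).
\]
Hence $d(EF^*dz)$ is a nonzero constant times $y^{2n-2}|F(\bar z)|^2dx\wedge dy$. Its integral over $M_2$ vanishes by Stokes' formula. So $F=0$, and $u=0$ by part 1).
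\end{proof}

\subsection{Proof of Theorems \ref{compact} and \ref{ccc}}\label{conclusion}
\textbf{Case $\la_0\notin-\demi\cup-\nn$.} If $\la_0\in-\demi-\nn$, then $\mc{V}(\la_0)=0$ by Lemma \ref{half}, and $\Pi^\Delta_{\la_0+1}=0$ by \eqref{residue}. The other values are covered by Theorem \ref{regular}. For compact $M$, the spectral theorem gives $\Ran(\Pi^\Delta_{\la_0+1})=\ker(\Delta+\kappa(\la_0))$.

\textbf{Case $\la_0=-\demi$, $M$ compact.} Write $\mc{V}=\mc{V}(-\demi)$. By \eqref{shift}, $\mc{V}$ is all of $\Ran(\Pi^X_{-1/2})$. By \eqref{CN} and Theorem \ref{regular}, $(\Delta-\frac14)\push=-\push N^2=0$ on $\mc{V}$. So $\push$ maps $\mc{V}$ into $\ker(\Delta-\frac14)$. It is injective on $\ker N$, and it is already onto when restricted to $N\mc{V}\subset\ker N$. Hence $\ker N=N\mc{V}$. All Jordan blocks thus have size two, and $\dim\mc{V}=2\dim\ker(\Delta-\frac14)$. This proves part 2) of Theorem \ref{compact}.

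\textbf{Case $\la_0=-\demi$, $M$ convex co-compact.} By Theorem \ref{regular}, the elements of $N\mc{V}$ lie in $\mc{V}^1(-\demi)$ and push forward into $L^2(M)$. By Lemma \ref{half} they vanish. So $N=0$ on $\mc{V}$, and there are no Jordan blocks. Every subspace of $\mc{V}$ is now $N$-invariant, so Lemma \ref{minimal} shows that $\push$ is injective on $\mc{V}$ and that $T$ is onto. Since $\Pi^\Delta_{1/2}=\frac14\push T$, this completes part 1) of Theorem \ref{ccc}.

\textbf{Case $\la_0=-n$.} We apply Theorem \ref{integers}. If $M$ is compact, the two half-planes give the two components of $M_2$. Then \eqref{pin} shows that ${\pi_n}_*\oplus{\pi_{-n}}_*$ is an isomorphism onto $H_n(M)\oplus H_{-n}(M)$.

If $M$ is convex co-compact, $u$ is real-valued if and only if $F=F^*$, which is the condition $\mc{I}^*f=\bar f$ for $f=F\,dz^n$. Restriction from the connected surface $M_2$ to $\bbar{M}$ is injective. So \eqref{pin} shows that $i^{n+1}{\pi_n}_*$ is an isomorphism from the real-valued states onto $H_n(M)$, whose real dimension is therefore $\dim_\cc H^0(M_2;\mc{K}^n)$.

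By the Riemann-Roch theorem, the holomorphic $n$-differentials on a closed connected surface of genus $g\geq2$ form a space of dimension $(2n-1)(g-1)$ if $n>1$, and of dimension $g$ if $n=1$. In the compact case, $M_2$ has two components of genus $\demi|\chi(M)|+1$. In the convex co-compact case, it has one component of genus $|\chi(M)|+1$. This gives the stated dimensions. \qed

\end{document}
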